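\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\title{A Sharp Counting Version of the Linear Hadwiger Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how few list colourings a graph with no $K_t$ minor can have, up to a constant factor in the exponent of the loss. There is a constant $C$ such that for all $t\ge3$ and $k\ge Ct$, every $n$-vertex $K_t$-minor-free graph with lists of size $k$ has at least
\[
k^n\exp\left(-C\left(\frac{t\sqrt{\log t}}{k}+\frac{t^2\log t}{k^2}\right)n\right)
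\]
colourings. Apart from the value of $C$, this is best possible for all such $t$ and $k$, even for ordinary colouring. In particular, lists of size $k=O_\varepsilon(t)$ admit $k^{(1-\varepsilon)n}$ colourings, whereas the recent Linear List Hadwiger Theorem on its own gives $2^{\Theta(n)}$. The main new ingredient is a supersaturated form of the Duchet--Meyniel theorem on independent sets.
\end{abstract}

\section{Introduction}

\subsection{Results}

Graphs here are finite and simple, $v(G)$ and $e(G)$ count the vertices and edges of $G$, and logarithms are natural. A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of at least $k$ colours. An \emph{$L$-colouring} is a proper colouring in which every vertex takes a colour from its list. We write $P(G,L)$ for the number of $L$-colourings, and $P(G,k)$ when every list is $\{1,\dots,k\}$.

Once a class of graphs is known to be colourable, one wants to know how many colourings its members must have. For planar graphs this question has a long history. Birkhoff and Lewis \cite{BL} proved that $P(G,5)\ge 60\cdot2^{v(G)-3}$ when $v(G)\ge 3$. Thomassen \cite{Thomassen} obtained an exponential bound for 5-list assignments, and Bosek, Grytczuk, Gutowski, Serra and Zaj\k{a}c \cite{Bosek} raised it to $5^{v(G)/4}$. Postle and Smith-Roberge \cite{PSR} proved an exponential bound for \emph{correspondence colouring}, in which each edge carries its own matching of conflicting colours, for both planar and locally planar graphs.

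We study the same question for graphs excluding an arbitrary complete minor. Here the existence of colourings was settled only recently. Hadwiger's conjecture, that $K_t$-minor-free graphs are $(t-1)$-colourable, is false \cite{OAIcounter}, but Norin and Steiner \cite{NS} proved that $O(t)$ colours suffice. OpenAI \cite{OAIlist} extended this to lists, Gu and Xu \cite{GX} shortened the proof, and Postle and Wood made the constant explicit.

\begin{thm}[Linear List Hadwiger Theorem \cite{OAIlist}; constant from {\cite[Theorem 1.2]{PW}}]\label{thm:LLH}
Every $K_t$-minor-free graph has an $L$-colouring for every $219t$-list assignment $L$.
\end{thm}

Throughout, $t\ge3$ is an integer and
\[
D:=t\sqrt{\log t}.
\]
By theorems of Kostochka \cite{Kostochka} and Thomason \cite{Thomason84}, $D$ is the order of the largest average degree of a $K_t$-minor-free graph. Our main result is the following.

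\begin{thm}\label{thm:main}
There is a constant $C$ such that for all integers $t\ge3$ and $k\ge Ct$, every $K_t$-minor-free graph $G$ and every $k$-list assignment $L$ for $G$ satisfy
\[
P(G,L)\ \ge\ \left(k\cdot e^{-C(D/k+D^2/k^2)}\right)^{v(G)}.
\]
\end{thm}

Both terms in the exponent are necessary, and the bound is tight over the whole range of $k$.

\begin{thm}\label{thm:upper}
There is a constant $c>0$ such that for all integers $k\ge t\ge3$, there are arbitrarily large $K_t$-minor-free graphs $G$ with
\[
P(G,k)\ \le\ \left(k\cdot e^{-c(D/k+D^2/k^2)}\right)^{v(G)}.
\]
\end{thm}

Let $\beta(t,k)$ be the infimum of $P(G,L)^{1/v(G)}$ over nonempty $K_t$-minor-free graphs and their $k$-list assignments. The two theorems give, uniformly for $k\ge Ct$,
\[
\log\frac{k}{\beta(t,k)}=\begin{cases}\Theta\big(t^2\log t/k^2\big)&\text{if }k\le D,\\[2pt] \Theta\big(t\sqrt{\log t}/k\big)&\text{if }k\ge D.\end{cases}
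\]
The same holds for ordinary colouring. The second line is what the number of edges predicts. The first shows that for $k\ll D$ this prediction fails, and says by how much. For example, if $k=Kt$ with $K\ge C$ fixed and $t$ is large, then $\beta(t,k)=k^{1-\Theta(1/K^2)}$.

Thus linearly many colours already give nearly the largest conceivable number of colourings. They also give a \emph{spread} random colouring on almost all vertices.

\begin{cor}\label{cor:eps}
For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that the following hold for every $K_t$-minor-free graph $G$ with a $k$-list assignment $L$, where $k\ge C_\varepsilon t$.
\begin{enumerate}
\item[(i)] $P(G,L)\ge k^{(1-\varepsilon)v(G)}$.
\item[(ii)] There are a set $S$ of at most $\varepsilon v(G)$ vertices and a random $L$-colouring $\varphi$ such that for every $T\subseteq V(G)\setminus S$, each assignment of colours to $T$ agrees with $\varphi$ with probability at most $k^{-(1-\varepsilon)|T|}$.
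\end{enumerate}
\end{cor}

These results rest on a statement about independent sets. Duchet and Meyniel \cite{DM} showed that a $K_t$-minor-free graph $G$ has an independent set of size at least $v(G)/(2t)$. We show that somewhat smaller independent sets are abundant. Put
\[
x(h):=\exp\left(10^4\left(1+D^2/h^2\right)\right).
\]

\begin{thm}\label{thm:indep}
Let $h\ge2^{12}t$ be an integer. In every $K_t$-minor-free graph $G$ there is a random independent set $I$ such that
\[
\E|I|\ge\frac{v(G)}{448h}\qquad\text{and}\qquad \PP(I=J)\le\left(\frac{8x(h)}{h}\right)^{|J|}\quad\text{for every }J\subseteq V(G).
\]
\end{thm}

Our results have two limitations. First, the proof of Theorem \ref{thm:main} uses Theorem \ref{thm:LLH}, so it is not a new proof of that theorem. Second, for correspondence colouring we obtain the bound only in the easy range where $k$ is a large multiple of $D$; see Section \ref{sec:further}.

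\subsection{Comparison to Other Counting Methods}

Theorem \ref{thm:LLH} gives a count by averaging. Suppose all lists have size $k$, and replace each by a random sublist of size $219t$. Some colouring always survives, and a given one survives with probability $(219t/k)^{v(G)}$. Hence $\beta(t,k)\ge k/(219t)$. We know of no better earlier bound for $k=O(t)$. It is a constant there, and Corollary \ref{cor:eps} replaces it by $t^{1-\varepsilon}$.

Greedy colouring needs $k$ to exceed the degeneracy. The polynomial method of \cite{Bosek} gives $k^{v(G)-e(G)/(k-1)}$ colourings provided one exists, which is informative only when the average degree is less than $2(k-1)$. Neither method says anything about general $K_t$-minor-free graphs when $k=o(D)$. The method of Postle and Smith-Roberge \cite{PSR} starts from an isoperimetric inequality for critical graphs in a disk, and so relies on an embedding.

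\subsection{Outline of Paper}

Section \ref{sec:tools} collects our tools. We prove Theorem \ref{thm:indep} in Section \ref{sec:indep}, Theorem \ref{thm:main} and Corollary \ref{cor:eps} in Section \ref{sec:count}, and Theorem \ref{thm:upper} in Section \ref{sec:upper}. Open problems appear in Section \ref{sec:further}.

\subsection{Proof and Method Overview}

Duchet and Meyniel build a complete minor by repeatedly removing a small connected dominating set. We remove sets that dominate only \emph{almost} every vertex of their component. If this continues for $h$ rounds, a double count finds $h$ of these sets with almost all pairs adjacent, and such a nearly complete minor contains $K_t$. So the process must stall on many vertices. It can stall because degrees are small, or because every small set leaves many vertices undominated. In the second case a greedily built independent set has many choices at every step. Either way we obtain Theorem \ref{thm:indep}.

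To count colourings, we first colour the graph by Theorem \ref{thm:LLH}, using a reserved set of colours almost everywhere. We then hand out the other colours one at a time, each to a random independent set from Theorem \ref{thm:indep}, and bound the entropy of the result. Random partitions of the colours and independent sets indexed by colours are established devices, and both are used in the proof of Theorem \ref{thm:LLH} \cite{OAIlist,PW}. What is new is that each independent set now carries nearly the maximum possible entropy.

\section{Our Toolbox}\label{sec:tools}

A set of vertices is \emph{connected} if it induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. We write $N[A]$ for $A$ together with its neighbours. A graph is \emph{$r$-degenerate} if its vertices can be ordered so that each has at most $r$ earlier neighbours.

\subsection{Density Bounds}

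\begin{thm}[Kostochka \cite{Kostochka}, Thomason \cite{Thomason84}]\label{thm:KT}
There is a constant $a\ge1$ such that every $K_t$-minor-free graph $G$ is $aD$-degenerate. In particular, $e(G)\le aD\cdot v(G)$.
\end{thm}

The next consequence is standard; the argument appears for instance in \cite{EKKOS}.

\begin{lemma}\label{lem:heavy}
If $G$ is $K_t$-minor-free and $Z\subseteq V(G)$, then at most $aD|Z|$ vertices outside $Z$ have $t$ or more neighbours in $Z$.
\end{lemma}
\begin{proof}
Take these vertices one at a time. The neighbours in $Z$ of the current vertex do not form a clique in the current minor, so we may contract it into one of two non-adjacent such neighbours. Each step adds an edge inside $Z$. The final graph on $Z$ is $K_t$-minor-free, so there are at most $aD|Z|$ steps.
\end{proof}

\subsection{Nearly Complete Graphs}

The following lemma uses random branch sets, as in the work of Thomason \cite{Thomason84,Thomason01}. We give a proof because we need it when the density of non-edges tends to zero.

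\begin{lemma}\label{lem:dense}
If $h\ge2^{12}t$, then every $K_t$-minor-free graph on $h$ vertices has more than $h^2/x(h)$ non-adjacent pairs of vertices.
\end{lemma}
\begin{proof}
Let $z:=\max\{2^{12},h^{(96t/h)^2}\}$, so that $z\le h$. Since
\[
(t/h)^2\log h=D^2/h^2+(t/h)^2\log(h/t)\le D^2/h^2+1,
\]
we also have $z\le x(h)$. It therefore suffices to find a $K_t$ minor in a graph with $h$ vertices and at most $h^2/z$ non-adjacent pairs.

Delete the vertices with more than $4h/z$ non-neighbours. The remaining graph $F$ has $m\ge h/2$ vertices, each with at most $qm$ non-neighbours, where $q:=8/z\le z^{-1/2}/8$. Put $\ell:=\lceil2\sqrt{\log h/\log z}\,\rceil$. Then $\ell\le3\sqrt{\log h/\log z}\le h/(32t)$, and so $2t\ell\le m/8$.

Choose disjoint $\ell$-sets $A_1,\dots,A_{2t}\subseteq V(F)$ uniformly at random, and let $U_i:=V(F)\setminus N[A_i]$. A vertex lies in $U_i$ only if $A_i$ consists of its non-neighbours, so $\E|U_i|\le q^\ell m$. Call $i$ \emph{good} if $|U_i|\le4q^\ell m$. By Markov's inequality, $i$ fails to be good with probability at most $1/4$. Given $A_i$ with $i$ good, and $j\ne i$, the probability that $A_j\subseteq U_i$ is at most
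\[
\left(\frac{|U_i|}{m-\ell}\right)^{\ell}\le(8q^\ell)^\ell\le z^{-\ell^2/2}\le h^{-2}.
\]
So the expected number of sets $A_i$ that are non-adjacent to some other $A_j$ is at most $t/2+4t^2/h^2\le t$. Hence $F$ has $t$ disjoint, pairwise adjacent $\ell$-sets.

Any two vertices of $F$ have at least $m-2-2qm>m/8$ common neighbours. We can therefore make each of these $t$ sets connected by ordering it and adding an unused common neighbour for each consecutive pair, since at most $2t\ell\le m/8$ vertices are ever in use. This gives a $K_t$ minor.
\end{proof}

\subsection{Connecting a Small Set}

\begin{lemma}\label{lem:connect}
Let $F$ be a connected graph with $m$ vertices and minimum degree at least $r\ge1$. Every $A\subseteq V(F)$ with $|A|\le m/r$ lies in a connected set $B$ with $m/r\le|B|\le7m/r$.
\end{lemma}
\begin{proof}
Let $M$ be a maximal set of vertices at pairwise distance at least three. Their closed neighbourhoods are disjoint, so $|M|\le m/r$. Every vertex is within distance two of $M$. As $F$ is connected, joining the members of $M$ at distance at most five gives a connected graph on $M$. Replacing the edges of a spanning tree of that graph by shortest paths, we find a connected set of size at most $5|M|$ containing $M$.

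Attach each vertex of $A$ to $M$ by a path, adding at most two vertices each time. The resulting connected set has size at most $7m/r$. If its size is less than $m/r$, add neighbours until its size is $\lceil m/r\rceil$. This is at most $2m/r$ because $m>r$.
\end{proof}

\section{Counting Independent Sets}\label{sec:indep}

In this section we fix an integer $h\ge2^{12}t$ and put
\[
r:=28h,\qquad y:=112\,x(h).
\]

\begin{definition}
A graph $F$ is \emph{roomy} if $v(F)>r$ and $|V(F)\setminus N[A]|\ge v(F)/y$ for every $A\subseteq V(F)$ with $|A|\le v(F)/r$.
\end{definition}

The next lemma is the central step of the paper.

\begin{lemma}\label{lem:structure}
Every $K_t$-minor-free graph $G$ has an induced subgraph $G'$ with $v(G')\ge v(G)/4$ such that either $G'$ is $r$-degenerate or every component of $G'$ is roomy.
\end{lemma}
\begin{proof}
Let $n:=v(G)$, which we may assume is positive. Start with $W_0:=V(G)$ and two empty sets $Q_1,Q_2$. For $i=1,\dots,h$, obtain $W_i$ from $W_{i-1}$ by the following round.
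\begin{enumerate}
\item Starting from $G[W_{i-1}]$, repeatedly remove a vertex whose degree in the current graph is less than $r$, and put it in $Q_1$.
\item Remove every roomy component of what remains, and put its vertices in $Q_2$.
\item Each remaining component $F$ has minimum degree at least $r$ and is not roomy. By Lemma \ref{lem:connect}, it has a connected set $B_F$ such that
\begin{equation}\label{eq:B}
\frac{v(F)}r\le|B_F|\le\frac{7v(F)}r\qquad\text{and}\qquad|V(F)\setminus N[B_F]|<\frac{v(F)}y.
\end{equation}
We say that $F$ is \emph{split} in round $i$. Remove all these sets $B_F$, and let $W_i$ be the set of vertices left.
\end{enumerate}

Each vertex of $Q_1$ has fewer than $r$ neighbours that are removed after it, so $G[Q_1]$ is $r$-degenerate. A component put in $Q_2$ has no neighbour among the other vertices present at that moment, so the components of $G[Q_2]$ are roomy. We are therefore done unless $|Q_1|,|Q_2|<n/4$. Suppose so. The third step removes at most $7n/r$ vertices in each round, and $7hn/r=n/4$. Hence $|W_h|>n/4$.

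Let $w\in W_h$. In each round $i$, the vertex $w$ lies in a split component $F_i(w)$; write $B_i(w):=B_{F_i(w)}$. For $i<j$ we have $V(F_j(w))\subseteq V(F_i(w))\setminus B_i(w)$. Thus $B_1(w),\dots,B_h(w)$ are disjoint connected sets. Contracting them and deleting all other vertices gives a $K_t$-minor-free graph on $h$ vertices. Let $\tau$ count the triples $(w,i,j)$ with $w\in W_h$ and $i<j$ such that $B_i(w)$ and $B_j(w)$ are not adjacent. By Lemma \ref{lem:dense},
\begin{equation}\label{eq:tau}
\tau>\frac n4\cdot\frac{h^2}{x(h)}.
\end{equation}

We now bound $\tau$ from above. Fix $i$, and let $U_i$ be the union of the sets $V(F)\setminus N[B_F]$ over the components $F$ split in round $i$. By \eqref{eq:B}, $|U_i|\le n/y$. Let $\mathcal F_i$ be the set of components $F$ that are split after round $i$ and satisfy $B_F\subseteq U_i$. If $(w,i,j)$ is counted by $\tau$, then $F_j(w)\in\mathcal F_i$. Each $F\in\mathcal F_i$ arises in this way from at most $v(F)$ pairs $(w,j)$. The sets $B_F$ are pairwise disjoint, also across different rounds. So the number of triples with this value of $i$ is at most
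\[
\sum_{F\in\mathcal F_i}v(F)\le r\sum_{F\in\mathcal F_i}|B_F|\le r|U_i|\le\frac{rn}y.
\]
Summing over $i$ gives $\tau\le hrn/y=nh^2/(4x(h))$, which contradicts \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Take $G'$ from Lemma \ref{lem:structure}, and note that $8x(h)/h=2y/r$ and $448h=16r$.

Suppose first that $G'$ is $r$-degenerate, and fix an ordering that shows this. Mark each vertex of $G'$ independently with probability $1/(2r)$, and let $I$ consist of the marked vertices with no earlier marked neighbour. Then $I$ is independent and contains each vertex of $G'$ with probability at least $1/(4r)$. So $\E|I|\ge v(G)/(16r)$. Moreover, $\PP(I=J)\le(2r)^{-|J|}\le(2y/r)^{|J|}$.

Suppose now that every component of $G'$ is roomy. Let $F$ be a component with $m$ vertices, and put $s:=\lceil m/r\rceil\le2m/r$. Choose $v_1,\dots,v_s$ in turn, each $v_j$ uniformly from $V(F)\setminus N[\{v_1,\dots,v_{j-1}\}]$. As $j-1\le m/r$, there are always at least $m/y$ choices. The chosen set is independent, and it equals any given $s$-set with probability at most
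\[
s!\,(y/m)^s\le(sy/m)^s\le(2y/r)^s.
\]
Do this independently in each component, and let $I$ be the union. Then $I$ is independent, $|I|\ge v(G)/(4r)$, and $\PP(I=J)\le(2y/r)^{|J|}$ for every $J$.
\end{proof}

\section{Counting List Colourings}\label{sec:count}

We write $H$ for Shannon entropy. We use the chain rule, and the fact that a random variable with at most $N$ values has entropy at most $\log N$. All implicit constants in this section are absolute.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n:=v(G)$ and $\rho:=D/k$. We may assume that $k\ge2^{24}t$ and that every list has exactly $k$ colours. If $k\ge2aD$, then greedy colouring and Theorem \ref{thm:KT} give
\[
P(G,L)\ge(k-aD)^n\ge(ke^{-2a\rho})^n.
\]
So assume that $k<2aD$. Then $\log k=O(\log t)$ and $1=O(\rho^2)$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\log P(G,L)\ge n\log k-O(1+\rho^2)\,n.
\end{equation}
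Put
\[
R:=\left\lfloor\sqrt{k/(2^{24}t)}\right\rfloor\ge1\qquad\text{and}\qquad h_i:=\left\lfloor\frac{k}{2^{12}i^2}\right\rfloor\quad(1\le i\le R).
\]
Then $h_i\ge2^{12}t$ and $h_i\ge k/(2^{13}i^2)$.

Given a partition of the colours into palettes $\Pi_0,\dots,\Pi_R$, call a vertex $v$ \emph{typical} if $|L(v)\cap\Pi_0|\ge k/4$ and $|L(v)\cap\Pi_i|\ge k/(8i^2)$ for $1\le i\le R$.

\begin{claim}\label{cl:palette}
There is a partition for which at most $ke^{-t}n$ vertices are not typical.
\end{claim}
\begin{proof}
Independently put each colour in $\Pi_i$ with probability $1/(4i^2)$ for $1\le i\le R$, and in $\Pi_0$ with the remaining probability, which exceeds $1/2$. Each $|L(v)\cap\Pi_i|$ is binomial with some mean $\mu\ge k/(4R^2)\ge2^{22}t$. By the Chernoff bound, it is less than $\mu/2$ with probability at most $e^{-\mu/8}\le e^{-t}$. Since $R+1\le k$, the expected number of vertices that are not typical is at most $ke^{-t}n$.
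\end{proof}

Fix such a partition, and let $Z$ be the set of vertices that are not typical. Let $X$ be the set of typical vertices with fewer than $t$ neighbours in $Z$. By Claim \ref{cl:palette}, Lemma \ref{lem:heavy} and the bound $k<2aD$,
\begin{equation}\label{eq:X}
(n-|X|)\log k\le(1+aD)\,ke^{-t}n\log k=O(n).
\end{equation}

Apply Theorem \ref{thm:LLH} with the lists $L(v)\cap\Pi_0$ on typical vertices and $L(v)$ on $Z$. This gives an $L$-colouring $\psi$ in which every typical vertex has a colour from $\Pi_0$. For $v\in X$, obtain $L'(v)$ from $L(v)$ by deleting the colours that $\psi$ uses on the neighbours of $v$ in $Z$. For $1\le i\le R$,
\begin{equation}\label{eq:lists}
|L'(v)\cap\Pi_i|\ge\frac k{8i^2}-t\ge512h_i-t\ge448h_i.
\end{equation}

We now recolour part of $X$ at random, in stages $1,\dots,R$. In stage $i$ we go through the colours $\gamma\in\Pi_i$ in a fixed order. Let $X_\gamma$ be the set of vertices $v\in X$ that have not yet been recoloured and satisfy $\gamma\in L'(v)$. Apply Theorem \ref{thm:indep} to $G[X_\gamma]$ with $h=h_i$, and give the colour $\gamma$ to the resulting random independent set $I_\gamma$.

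The final colouring is an $L$-colouring. Indeed, each $I_\gamma$ is independent, a typical vertex that is not recoloured keeps a colour from $\Pi_0$, and the lists $L'$ prevent conflicts with $Z$. It also determines the sets $I_\gamma$, since $I_\gamma$ is the set of vertices of $X$ with final colour $\gamma$. Hence
\begin{equation}\label{eq:entropy}
\log P(G,L)\ge H\big((I_\gamma)_{\gamma\notin\Pi_0}\big).
\end{equation}

Let $u_i$ be the number of vertices of $X$ not recoloured by the end of stage $i$, with $u_0=|X|$, and let $n_i:=u_{i-1}-u_i$.

\begin{claim}\label{cl:halve}
For $1\le i\le R$ we have $\E u_i\le2^{-i}n$ and $\E n_i\le2^{1-i}n$.
\end{claim}
\begin{proof}
By \eqref{eq:lists}, each vertex counted by $u_i$ belongs to $X_\gamma$ for at least $448h_i$ colours $\gamma\in\Pi_i$. So Theorem \ref{thm:indep} gives
\[
\E u_{i-1}-\E u_i=\sum_{\gamma\in\Pi_i}\E|I_\gamma|\ge\frac1{448h_i}\,\E\sum_{\gamma\in\Pi_i}|X_\gamma|\ge\E u_i.
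\]
The first bound follows by induction, and the second from $n_i\le u_{i-1}$.
\end{proof}

Put $\ell_i:=\log\big(8k\,x(h_i)/h_i\big)>0$. Since $h_i\ge k/(2^{13}i^2)$,
\begin{equation}\label{eq:ell}
\ell_i\le\log(2^{16}i^2)+10^4\left(1+2^{26}i^4\rho^2\right)=O\big(i^4(1+\rho^2)\big).
\end{equation}
Let $\gamma\in\Pi_i$. By Theorem \ref{thm:indep}, given all earlier choices, the event $I_\gamma=J$ has probability at most $(e^{\ell_i}/k)^{|J|}$. So the conditional entropy of $I_\gamma$ given the earlier choices is at least $(\log k-\ell_i)\,\E|I_\gamma|$. By \eqref{eq:entropy}, the chain rule and Claim \ref{cl:halve},
\begin{align*}
\log P(G,L)&\ge\sum_{i=1}^R(\log k-\ell_i)\,\E n_i\\
&\ge n\log k-(n-|X|)\log k-2^{-R}n\log k-n\sum_{i=1}^R2^{1-i}\ell_i.
\end{align*}
The first subtracted term is $O(n)$ by \eqref{eq:X}. For the second, $(R+1)^2>k/(2^{24}t)$ gives
\[
2^{-R}=O\big((R+1)^{-4}\big)=O(t^2/k^2),
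\]
and so $2^{-R}\log k=O(\rho^2)$. The third is $O(1+\rho^2)\,n$ by \eqref{eq:ell}, since $\sum_i i^42^{-i}$ converges. This proves \eqref{eq:goal}.
\end{proof}

Part (ii) of Corollary \ref{cor:eps} follows by passing to a maximal popular partial colouring, a device familiar from work on the sunflower lemma \cite{ALWZ}.

\begin{proof}[Proof of Corollary \ref{cor:eps}]
For $k\ge t$ we have $D/k+D^2/k^2\le2(t/k)\log k$. So (i) follows from Theorem \ref{thm:main} once $k\ge2Ct/\varepsilon$.

For (ii), assume that all lists have size exactly $k$ and that $k\ge2Ct/\varepsilon^2$. Let $n:=v(G)$. By (i), $P(G,L)\ge k^{(1-\varepsilon^2)n}$. For an assignment $\alpha$ of colours to a set $S$, let $P_\alpha$ count the $L$-colourings that extend $\alpha$. Choose $S$ and $\alpha$ with $|S|$ maximum subject to
\[
P_\alpha\ge k^{-(1-\varepsilon)|S|}P(G,L);
\]
the empty assignment satisfies this. Since $P_\alpha\le k^{n-|S|}$, we get $|S|\le\varepsilon n$. Let $\varphi$ be a uniformly random $L$-colouring extending $\alpha$. If an assignment on a nonempty set $T$ disjoint from $S$ agreed with $\varphi$ with probability more than $k^{-(1-\varepsilon)|T|}$, then adding it to $\alpha$ would contradict the maximality of $|S|$.
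\end{proof}

\section{Graphs with Few Colourings}\label{sec:upper}

Let $G_{n,q}$ be the random graph on $n$ vertices in which each pair is independently a \emph{non-edge} with probability $q$. The next lemma is the usual first-moment calculation for minors of random graphs; compare Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}.

\begin{lemma}\label{lem:random}
There is $t_0\ge40$ such that if $t\ge t_0$, $0<q\le1/2$ and $\log(1/q)\le D^2/(8n^2)$, then $G_{n,q}$ has a $K_t$ minor with probability less than $1/2$.
\end{lemma}
\begin{proof}
The hypotheses imply $n\le D$. A $K_t$ minor yields $s:=\lceil t/2\rceil$ disjoint, pairwise adjacent sets of size at most $2n/t$. Two fixed disjoint sets of at most this size are non-adjacent with probability at least $q^{4n^2/t^2}\ge t^{-1/2}$. For a fixed family of $s$ disjoint sets, these events are independent over the $\binom s2\ge t^2/10$ pairs. There are at most $t^n$ families. So the probability of a $K_t$ minor is at most $\exp(D\log t-t^{3/2}/10)$, which tends to zero.
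\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\rho:=D/k$. One example suffices, since we may take disjoint copies. If $t<t_0$, then $\rho+\rho^2=O(1/k)$, and a single edge works because it has $k^2(1-1/k)\le(ke^{-1/(2k)})^2$ colourings. So assume that $t\ge t_0$.

First suppose that $\rho\ge5$. Take $n:=2k$ and $q:=e^{-\rho^2/32}\le1/2$, so that Lemma \ref{lem:random} applies. Every assignment of $k$ colours to $2k$ vertices has at least $k$ monochromatic pairs, and so it is proper with probability at most $q^k$. By Markov's inequality and Lemma \ref{lem:random}, some $K_t$-minor-free outcome $G$ has
\[
P(G,k)\le2k^nq^k\le k^nq^{k/2}=\big(ke^{-\rho^2/128}\big)^n.
\]
This suffices, as $\rho+\rho^2\le2\rho^2$.

Now suppose that $\rho<5$. Take $n:=\lfloor\min\{D/3,k/4\}\rfloor$ and $q:=1/2$. Then Lemma \ref{lem:random} applies, and $n-1\ge\min\{D,k\}/5\ge D/25$. With probability at least $1/2$, at least half of all pairs are edges. So some $K_t$-minor-free outcome $G$ has $e(G)\ge n(n-1)/4$.

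Add the edges of $G$ one at a time. Just before adding $uv$, take a uniformly random $k$-colouring of the current graph, and condition on the colours of all vertices other than $u$ and $v$. The colours of $u$ and $v$ are then independent and uniform on sets that share at least $k-2n\ge k/2$ colours. They therefore agree with probability at least $1/(2k)$. It follows that
\[
P(G,k)\le k^n\left(1-\frac1{2k}\right)^{e(G)}\le\big(ke^{-(n-1)/(8k)}\big)^n\le\big(ke^{-\rho/200}\big)^n.
\]
This suffices, as $\rho+\rho^2\le6\rho$.
\end{proof}

\section{Further Directions}\label{sec:further}

In view of the theorem of Postle and Smith-Roberge \cite{PSR}, the main remaining problem concerns correspondence colouring.

\begin{conj}\label{conj:dp}
Theorem \ref{thm:main} holds for correspondence colouring.
\end{conj}

The greedy argument proves this for $k\ge2aD$. For $k=O(t)$, even the existence of one colouring is open, as noted by Chen, Liu and Yan \cite{CLY}. Our proof does not transfer, since it treats each colour separately.

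Theorem \ref{thm:main} does remove one possible obstruction. Let $G$ be the edge-disjoint union of spanning subgraphs $G_1$ and $G_2$, and give each vertex $v$ an independent uniformly random permutation $\pi_v$ of $\{1,\dots,k\}$. Match equal colours along the edges of $G_1$. Along an edge $uv$ of $G_2$, match $i$ at $u$ with $j$ at $v$ when $\pi_u(i)=\pi_v(j)$. The expected number of colourings is $P(G_1,k)P(G_2,k)/k^{v(G)}$. So if $G_1$ and $G_2$ each had fewer than $k^{v(G)/2}$ ordinary colourings, some choice of matchings would admit no colouring at all. The bound obtained from Theorem \ref{thm:LLH} by averaging is too weak to exclude this for $K_t$-minor-free graphs with $k=O(t)$, but Corollary \ref{cor:eps} excludes it.

For lists, we expect that the exceptional set in Corollary \ref{cor:eps} is unnecessary.

\begin{conj}
Corollary \ref{cor:eps}(ii) holds with $S=\emptyset$.
\end{conj}

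Finally, we have made no attempt to optimize constants. It would be interesting to know whether $(k/D)^2\log(k/\beta(t,k))$ converges when $k/t\to\infty$ and $k/D\to0$, and if so to what.

\end{document}
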